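\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}

\begin{document}

\title[Dense rational equivalence classes]{Dense rational equivalence classes on hypersurfaces of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the analogue of Lang's conjecture for rational equivalence of points is false for smooth hypersurfaces of general type, and we determine exactly when it holds for very general double covers of projective space. We prove the following.
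\begin{itemize}
\item For every large $n$, there are smooth hypersurfaces of degree $n+\sqrt{2n}-O(n^{1/4})$ in $\PP^n$, including a Fermat hypersurface, on which a single rational equivalence class of points is dense in the Euclidean topology.
\item For every $\delta\geq 1$ and every $n\geq 2^{2\delta+5}$, there are smooth hypersurfaces in $\PP^n$ with canonical bundle $\OO(\delta)$ and a dense class.
\item A very general double cover of $\PP^m$ of general type has a dense class if and only if its branch degree is at most $4m$. In branch degree $4m+2$, it is algebraically hyperbolic, yet the pairs of rationally equivalent points are dense.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

Lang's conjectures \cite{Lang} predict that the special geometry of a complex variety $X$ of general type is confined to a proper closed subset. A proof of the geometric conjecture, which confines the subvarieties that are not of general type, has recently been announced by OpenAI (see \cite[Theorem 3.4]{CFT}). The points of a rational curve are rationally equivalent, so one may ask whether rational equivalence is confined in the same way.

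The {\em orbit} of $p\in X$ is the set of points of $X$ rationally equivalent to $p$. A {\em constant cycle subvariety} is a subvariety contained in an orbit. The natural analogues of Lang's conjecture are the following.
\begin{enumerate}
\item The points rationally equivalent to some other point lie in a proper closed subset.
\item The constant cycle curves lie in a proper closed subset.
\item No orbit is Zariski dense.
\end{enumerate}
Some hypothesis is needed, since there are surfaces of general type with $CH_0=\ZZ$. Smooth hypersurfaces are the main test case. If $X\subset\PP^n$ has degree $d\geq n+2$, then $K_X$ is very ample, and Mumford's argument \cite{Mumford} shows that a very general point is equivalent to no other point. When $X$ is very general and $d\geq 2n$, no two points are equivalent, by Voisin \cite{Voisin94, Voisin96} and Chen, Lewis and Sheng \cite{CLS}. Riedl and Yang \cite{RY} bound the dimensions of orbits in lower degrees. Coskun and Riedl \cite{CR} propose rational equivalence as a way to study Lang's exceptional set, and prove (1) for very general hypersurfaces of degree $d\geq\frac{3n+3}{2}$.

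In this paper, we show that all three statements fail for smooth hypersurfaces, even when $K_X$ is an arbitrarily large multiple of the hyperplane class. Unless we say otherwise, {\em dense} refers to the Euclidean topology.

\medskip
\noindent{\bf Theorem \ref{thm-Fermat}.}
{\it Let $k\geq 4$, let $g=\binom{k-1}{2}$, and let $d$ be a multiple of $k$ with
$$n+2\leq d\leq \min\{n+k-2,\ 2n-g\}.$$
Let $X\subset\PP^n$ be the Fermat hypersurface of degree $d$, or a general hypersurface of degree $d$ whose equation is a polynomial in $x_0^k,\dots,x_{g-1}^k,x_g,\dots,x_n$. Then $X$ has a dense orbit. The subvarieties of codimension at most $g$ contained in this orbit have dense union. If $X$ is defined over $\Qbar$, then the algebraic points of the orbit are dense.}
\medskip

The first case is the octic fivefold in $\PP^6$. The hypotheses imply $g\leq n-2$, so the subvarieties in the theorem have positive dimension. For every large $n$, one can take $d=n+\sqrt{2n}-O(n^{1/4})$ (Corollary \ref{cor-sqrt}).

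The Bloch--Beilinson conjectures \cite{Beilinson} predict that on a smooth hypersurface of dimension at least $2$ over $\Qbar$, all algebraic points are rationally equivalent. The Fermat case proves a consequence of this prediction. We know of no earlier unconditional example of a Zariski dense orbit on a smooth hypersurface of general type. The phenomenon is not limited to hypersurfaces over $\Qbar$. For instance, when $k=4$, a very general $X$ as in the theorem has a very general hypersurface as a linear section of codimension $3$.

When $d-n$ is smaller, we can remove the divisibility condition.

\medskip
\noindent{\bf Theorem \ref{thm-alldegrees}.}
{\it Let $d=n+1+\delta$, where $\delta\geq 1$ and $n\geq 2^{2\delta+5}$. A general hypersurface of degree $d$ in $\PP^n$ whose equation is even in each of the last $\delta+2$ variables is smooth and has a dense orbit.}
\medskip

Both theorems use the symmetries of $X$, and we do not decide statements (1)--(3) for very general hypersurfaces below the bound of Coskun and Riedl. For double covers of projective space, we settle the very general case in every degree. A double cover of $\PP^m$ branched along a smooth hypersurface of degree $2j$ is of general type when $j\geq m+2$. The three statements hold only when $j$ is about twice as large.

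\medskip
\noindent{\bf Theorem \ref{thm-double}.}
{\it Let $m\geq 2$ and $j\geq m+2$. Let $X$ be the double cover of $\PP^m$ branched along a very general hypersurface of degree $2j$, and let $R$ be the ramification divisor.
\begin{enumerate}
\item If $j\leq 2m$, then the orbit containing $R$ is dense. The largest dimension of a constant cycle subvariety not contained in $R$ is $2m-j$, and those of this dimension have dense union.
\item If $j=2m+1$, then $X$ is algebraically hyperbolic and no orbit is Zariski dense, but the pairs of rationally equivalent points are dense in $X\times X$.
\item If $j\geq 2m+2$, then two distinct points are rationally equivalent if and only if both lie in $R$.
\end{enumerate}}
\medskip

Here {\em algebraically hyperbolic} means that $2g(C)-2\geq\epsilon\deg C$ for some $\epsilon>0$ and all integral curves $C\subset X$, where $g(C)$ is the geometric genus. Thus a very general double plane branched in degree $10$ contains no rational or elliptic curves, although its equivalent pairs are dense.

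All our equivalences come from torsion divisor classes on curves. This way of producing constant cycle subvarieties appears for K3 surfaces in the work of Huybrechts \cite{Huybrechts} and Voisin \cite{VoisinTorsion}. It needs a family of curves with about as many parameters as their genus. On a hypersurface of general type, plane sections have far too few. We show that a reflection of order $k$ produces a covering family of plane curves of degree only $k$. These curves have too few moduli for the usual torsion argument to apply. We therefore hold the curve fixed and move the points where it meets the mirrors of $g-1$ further reflections, which are constant cycle divisors. Theorems \ref{thm-alldegrees} and \ref{thm-double} use hyperelliptic curves and the Betti map \cite{ACZ}. The upper bounds in Theorem \ref{thm-double} follow from the method of Clemens, Ein and Voisin \cite{Clemens, Ein, Voisin96}; the new point is that they are attained on dense sets.

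\subsection*{Organization of the paper} In \S\ref{sec-Prelim}, we recall what we need about zero-cycles and Betti maps. In \S\ref{sec-Curves}, we construct curves of small genus on hypersurfaces with reflections. In \S\ref{sec-Torsion}, we differentiate the Betti map of a family of hyperelliptic curves. In \S\ref{sec-Bounds}, we bound rational equivalence on very general double covers. We prove the main theorems in \S\ref{sec-App}.

\section{Preliminaries}\label{sec-Prelim}

We work over $\CC$ and write $\sim$ for rational equivalence. {\em General} means outside a proper Zariski closed subset, and {\em very general} means outside a countable union of such subsets.

\subsection{Preliminaries on zero-cycles}

\begin{fact}\label{fact-cycles}
\begin{enumerate}
\item If $X$ is smooth and projective with $H^1(X,\OO_X)=0$, then $CH_0(X)$ is torsion free \cite{Roitman}. In particular, a torsion divisor class on a curve mapping to $X$ pushes forward to zero.
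\item If $\cX\to U$ is a smooth projective family, then the pairs of points that are equivalent in their fiber form a countable union of closed subvarieties of $\cX\times_U\cX$. In particular, the Zariski closure of a constructible subset of an orbit lies in that orbit.
\item A normal projective variety with quotient singularities and ample anticanonical class is rationally connected (\cite{Campana, KMM} in the smooth case, \cite{Zhang} in general).
\end{enumerate}
\end{fact}

Part (1) applies to all hypersurfaces and double covers in this paper. We also need Mumford's theorem in the relative form used by Voisin \cite{Voisin94, Voisin96}.

\begin{lemma}\label{lem-Mumford}
Let $\cX\to U$ be a smooth projective family over a smooth variety. Let $T$ be a smooth irreducible variety dominating $U$, and let $p,q:T\to\cX$ be morphisms over $U$ with $p(t)\sim q(t)$ for all $t$. Let $t\in T$ be general and let $X$ be the corresponding fiber. Then $p^*\omega=q^*\omega$ at $t$ for every $\omega\in H^0(X,\Omega^r_{\cX}|_X)$.
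\end{lemma}

\begin{proof}
After shrinking $U$, every such $\omega$ extends to a regular form on $\cX$. After an \'etale base change on $T$, the equivalences are given by a morphism $\PP^1\times T\to\Sym^N(\cX/U)$ restricting to $p+z$ over $0$ and to $q+z$ over $\infty$, for a family $z$ of effective cycles. The trace of $\omega$ is a regular form on $\PP^1\times T$ \cite{Mumford}. It is therefore pulled back from $T$, so its restrictions over $0$ and $\infty$ agree.
\end{proof}

\subsection{Preliminaries on the Betti map}
Consider a family of smooth curves of genus $g$ over a smooth variety $B$, with a family $D$ of divisors of degree zero. Locally on $B$, the relative Jacobian is real analytically a product with $(\RR/\ZZ)^{2g}$. The class of $D$ then gives a real analytic map $\beta$ to $(\RR/\ZZ)^{2g}$, called the {\em Betti map}. We refer to \cite{ACZ, VoisinTorsion} for background.

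\begin{fact}\label{fact-Betti}
\begin{enumerate}
\item The points where $D$ is torsion are dense in the open set where $\beta$ is a submersion.
\item The subscheme of $B$ where $ND\sim 0$ is locally defined by $g$ equations. Its Zariski tangent space at each point is $\ker d\beta$.
\item Let $\eta$ be the unique differential with at most simple poles, residue divisor $D$ and purely imaginary periods. The periods of $\eta/2\pi i$ along a homology basis, taken modulo $\ZZ$, are coordinates for $\beta$.
\end{enumerate}
\end{fact}

Parts (1) and (2) hold because the torsion sections of the Jacobian are the constant sections with rational coordinates. Part (3) is the description of a line bundle of degree zero by a unitary character.

\section{Curves on hypersurfaces with reflections}\label{sec-Curves}

In this section, we construct the curves used in Theorems \ref{thm-Fermat} and \ref{thm-alldegrees}. We write $\delta=d-n-1\geq 1$, so that $K_X=\OO_X(\delta)$. We begin with a supply of constant cycle divisors.

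\begin{lemma}\label{lem-mirror}
Let $k\geq 2$ divide $d$, and suppose $n\geq 3$ and $d<n+k$. Let $X\subset\PP^n$ be a smooth hypersurface of degree $d$ whose equation is a polynomial in $x_0^k,x_1,\dots,x_n$. Then $D=X\cap\{x_0=0\}$ is a constant cycle subvariety.
\end{lemma}

\begin{proof}
No monomial $x_0^{d-1}x_i$ with $i\neq 0$ occurs in the equation. Since $X$ is smooth, it does not contain $(1:0:\dots:0)$. Hence every nontrivial element of $\mu_k$, acting on $x_0$, has fixed locus $D$. The quotient $\pi:X\to Y$ is therefore smooth, and $K_X=\pi^*K_Y+(k-1)D$. Thus $-\pi^*K_Y=(n+k-d)D$ is ample and $Y$ is rationally connected. For $q\in D$, the class of $kq=\pi^*\pi(q)$ is then independent of $q$. We conclude by Fact \ref{fact-cycles} (1).
\end{proof}

\subsection{Plane curves} Let $k$, $g$, $d$ and $n$ be as in Theorem \ref{thm-Fermat}, and write $d=ke$. Note that $k\geq\delta+3$. Let $S_r$ be the space of forms of degree $r$ in $s,t$. The next lemma uses Sylvester's description of sums of powers by differential operators.

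\begin{lemma}\label{lem-powers}
There are a squarefree $h\in S_k$ and pairwise independent $\ell_1,\dots,\ell_n\in S_1$ such that
$$h^e+\ell_1^d+\dots+\ell_n^d=0\qquad\text{and}\qquad h^{e-1}S_{k-1}+\langle\ell_1^{d-1},\dots,\ell_n^{d-1}\rangle=S_{d-1}.$$
\end{lemma}

\begin{proof}
For $\tau\in\CC$, let $L_i=s+i\tau t$ for $1\leq i\leq n-1$, let $L_n=t$, and let
$$A_\tau=\partial_s\prod_{i=1}^{n-1}(\partial_t-i\tau\partial_s).$$
For $r\geq n$, the map $A_\tau:S_r\to S_{r-n}$ is surjective. If $\tau\neq 0$, its kernel has basis $L_1^r,\dots,L_n^r$. The operator $A_0=\partial_s\partial_t^{n-1}$ sends the monomials $s^it^{r-i}$ with $1\leq i\leq r-n+1$ to a basis of $S_{r-n}$ and kills the others.

Let $h_0=t^k+s^{\delta+3}w$, where $w\in S_{k-\delta-3}$ is general. Then $h_0$ is squarefree and $w(0,1)\neq 0$. Since $h_0\equiv t^k$ modulo $s^{\delta+3}$, we have $A_0(h_0^e)=0$, and $u\mapsto A_0(h_0^{e-1}u)$ gives surjections
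$$S_k\to S_{\delta+1}\qquad\text{and}\qquad S_{k-1}\to S_\delta.$$
By the first surjection and the implicit function theorem, there are forms $h_\tau$ converging to $h_0$ as $\tau\to 0$ with $A_\tau(h_\tau^e)=0$. For small $\tau\neq 0$, the form $h_\tau$ is squarefree and $h_\tau^e=\sum c_iL_i^d$. The second map remains surjective, so $h_\tau^{e-1}S_{k-1}$ and the $L_i^{d-1}$ span $S_{d-1}$.

Suppose that some $c_i$ vanishes along a sequence $\tau\to 0$. Then $h_\tau^e$ is killed by $A_\tau$ with one factor removed. In the limit, $h_0^e$ is killed by $\partial_t^{n-1}$ or by $\partial_s\partial_t^{n-2}$. This is impossible, since both $t^d$ and $s^{\delta+3}t^{n-2}$ occur in $h_0^e$. Hence we may take $h=h_\tau$ and $\ell_i=(-c_i)^{1/d}L_i$ for small $\tau\neq 0$.
\end{proof}

\begin{notation}
Let $P$ be the variety of tuples $b=(h,\ell_1,\dots,\ell_n)$, with $h\in S_k$ squarefree and the $\ell_i\in S_1$ pairwise independent. Let $C_h$ be the smooth plane curve $z^k=h(s,t)$, which has genus $g$. If $X$ has equation $F=\Phi(x_0^k,x_1,\dots,x_n)$, define
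$$\Psi_F:P\to S_d,\qquad \Psi_F(b)=\Phi(h,\ell_1,\dots,\ell_n).$$
When $\Psi_F(b)=0$, the map $(z:\ell_1:\dots:\ell_n)$ embeds $C_h$ in $X$.
\end{notation}

\begin{proposition}\label{prop-plane}
Let $X$ be as in Theorem \ref{thm-Fermat}. There is a nonempty smooth Zariski open subset $B\subset\Psi_F^{-1}(0)$ for which the following maps are submersions.
\begin{enumerate}
\item The map $B\to S_k\times(\PP^1)^{g-1}$ that records $h$ and the zeros of $\ell_1,\dots,\ell_{g-1}$.
\item The evaluation map $\{(b,p)\mid b\in B,\ p\in C_h,\ z(p)\neq 0\}\to X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Phi_0,\dots,\Phi_n$ be the partial derivatives of $\Phi$, evaluated at $(h,\ell_1,\dots,\ell_n)$. Consider two Zariski open conditions on pairs $(F,b)$ with $\Psi_F(b)=0$.
\begin{itemize}
\item[(a)] The map $P\to S_d\times S_k\times(\PP^1)^{g-1}$ given by $\Psi_F$ and the data in (1) is a submersion at $b$.
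\item[(b)] $\Phi_0S_{k-1}+\langle\Phi_1,\dots,\Phi_n\rangle=S_{d-1}$.
\end{itemize}
Let $F$ be the Fermat polynomial and take $b$ from Lemma \ref{lem-powers}. Then (b) holds. For (a), it suffices to show that $S_d$ is spanned by the $\ell_i^d$ with $i<g$ and the spaces $\ell_i^{d-1}S_1$ with $i\geq g$. A functional killing all of these is a form of degree $d$ on $\PP S_1$ that vanishes at $g-1$ points and vanishes doubly at $n-g+1$ others. It has $2n-g+1>d$ zeros, so it is zero.

By (a), the variety of pairs $(F,b)$ is smooth over the space of equations at this point. Hence every $F$ in a Zariski neighborhood of the Fermat polynomial admits a $b$ satisfying (a) and (b). Let $B$ be the set of such $b$. Condition (a) gives the smoothness of $B$ and (1).

For (2), represent $p$ by $(s_0,t_0,z_0)$, and let $(\dot x_0,\dots,\dot x_n)$ be a tangent vector to the affine cone over $X$ at its image. Choose $\dot h\in S_k$ and $\dot\ell_i\in S_1$ with values $kz_0^{k-1}\dot x_0$ and $\dot x_i$ at $(s_0,t_0)$. Then $\Phi_0\dot h+\sum\Phi_i\dot\ell_i$ is divisible by the linear form vanishing at $(s_0,t_0)$. By (b), we can make it zero by changing $\dot h$ and the $\dot\ell_i$ by multiples of this linear form. This gives a tangent vector to $B$. Since $z_0\neq 0$, it moves the point of $C_h$ over $(s_0,t_0)$ in the prescribed direction.
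\end{proof}

\subsection{Stars of curves} Let $d$ and $n$ be as in Theorem \ref{thm-alldegrees}, and put $a=\delta+2$. Write the coordinates as $(x,y_1,\dots,y_a)$ with $x\in\CC^{n+1-a}$, and write the equation of $X$ as $\Phi(x,u_1,\dots,u_a)$ with $u_i=y_i^2$. The group $\Gamma=\{\pm1\}^a$ acts on $X$ by changing the signs of the $y_i$. We identify its $A=2^a-1$ nontrivial characters $\chi$ with the nonempty subsets of $\{1,\dots,a\}$. We will pass one curve through a point of $X$ for each $\chi$.

\begin{definition}
Consider tuples consisting of a vector $(x,y)$ with all $y_i\neq 0$ and, for each $\chi$, a vector $v_\chi$ independent of $x$ and quadratic polynomials $h_{\chi 1}(t),\dots,h_{\chi a}(t)$ with squarefree product and with $h_{\chi i}(0)=y_i^2$. Such a tuple is a {\em star on $X$} if the polynomials
$$\Psi_\chi=\Phi(x+tv_\chi,h_{\chi 1},\dots,h_{\chi a})$$
are all zero. Its {\em center} is the point $(x:y)\in X$.
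\end{definition}

\begin{proposition}\label{prop-star}
For general $\Phi$, there is a nonempty smooth Zariski open set $B$ of stars on $X$ for which the following maps are submersions.
\begin{enumerate}
\item The projection from $B$ to the space of tuples $(y,(h_{\chi i}))$ with $h_{\chi i}(0)=y_i^2$.
\item The map $B\to X$ that sends a star to its center.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $\Psi=(\Psi_\chi)$ takes values in the space $E$ of $A$-tuples of polynomials of degree at most $d$ with a common constant term. Consider two Zariski open conditions.
\begin{itemize}
\item[(a)] The derivative of $\Psi$ with respect to $x$ and the $v_\chi$ surjects onto $E$.
\item[(b)] For each $\chi$, the derivative of $\Psi_\chi$ with $(x,y)$ held fixed surjects onto $\langle t,\dots,t^d\rangle$.
\end{itemize}
These imply (1) and (2), respectively. By (a), a star satisfying them deforms with $\Phi$. It therefore suffices to find one example.

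Put $r=n-a-A$. Name the coordinates of $x$ as $x_0$, the $x_\chi$, and $z_1,\dots,z_r$. Take $x$ and $v_\chi$ to be the basis vectors dual to $x_0$ and $x_\chi$, and fix any admissible $y$ and $h_{\chi i}$. The polynomials $\Phi$ for which this tuple is a star form a vector space, so we may check the conditions one at a time, using different $\Phi$.

For (b), choose quadratic forms $H_i$ in $x_0$ and the $x_\chi$ with $H_i(x+tv_\chi)=h_{\chi i}$ for all $\chi$. Fix $\chi$ and take
$$\Phi=\sum_{l=1}^r z_lQ_l+\sum_{\chi'\neq\chi}x_\chi x_{\chi'}Q_{\chi'}+\sum_{i=1}^a(u_i-H_i)Q'_i,$$
where the $Q$'s are monomials in $x_0$ and $x_\chi$. On setting $(x_0,x_\chi)=(1,t)$, the image of the derivative contains $tQ_l$, $t^2Q_{\chi'}$, $tQ_i'$ and $t^2Q_i'$. There are $r+(A-1)+2a=d$ of these, and we can choose them to be $t,\dots,t^d$.

For (a), put $c=d-r=2a-1+A\leq 2A$. Since $n\geq 2(A+1)^2$, we have $Ac\leq r-1$, and in particular $2c\leq d-1$. Hence there are bijections
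$$\sigma_\chi:\{1,\dots,r\}\to\{0,\dots,d-1\}\setminus\{1,3,\dots,2c-1\}$$
with $\sigma_\chi(1)=0$ such that the sets $\sigma_\chi^{-1}\{2,4,\dots,2c\}$ are pairwise disjoint. Take
$$\Phi=z_1x_0^{d-1}+\sum_{l=2}^r z_l\sum_\chi x_0^{d-1-\sigma_\chi(l)}x_\chi^{\sigma_\chi(l)}.$$
Varying $v_\chi$ gives, in position $\chi$, all of $t,\dots,t^d$ except $t^2,t^4,\dots,t^{2c}$. Varying the coordinate $z_l$ of $x$ gives the tuple $(t^{\sigma_\chi(l)})_\chi$. By disjointness, these tuples supply each missing monomial in each position, as well as the constant tuple.
\end{proof}

\section{Torsion argument}\label{sec-Torsion}

In this section, we compute the derivative of the Betti map for hyperelliptic curves and apply it to double covers.

\begin{notation}
Let $f(t)$ be a squarefree polynomial of degree $2g+2$ with $f(0)\neq 0$. Let $C$ be the smooth projective curve $w^2=f(t)$, with involution $\iota$. Choose points $p$ over $0$ and $q$ over $\infty$, and set
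$$D_0=p-\iota p,\qquad D_1=p-\iota p-q+\iota q\sim 2(p-q).$$
Let $D$ be one of these divisors, and let $\beta$ be its Betti map as $f$ varies. The differential $\eta$ of Fact \ref{fact-Betti} (3) is anti-invariant by uniqueness, so
$$\eta=\frac{\psi(t)\,dt}{tw},\qquad \deg\psi\leq g+1,\qquad\psi(0)\neq 0.$$
The degree of $\psi$ equals $g+1$ exactly when $D=D_1$. For a polynomial $u$, define
$$\Lambda(u)=\sum_{f(\rho)=0}\frac{\psi(\rho)u(\rho)}{\rho f'(\rho)^2},\qquad \lambda(u)=\bigl(\Lambda(u),\Lambda(tu),\dots,\Lambda(t^{g-1}u)\bigr)\in\CC^g.$$
\end{notation}

The divisor $D_0$ is torsion exactly when the Pell--Abel equation for $f$ has a nontrivial solution, and the density of such $f$ among all polynomials is known (see \cite{ACZ, Serre}). We need density in much smaller families, so we need the derivative explicitly. The computation is a standard one for differentials with normalized periods (compare \cite{GK}).

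\begin{lemma}\label{lem-derivative}
\begin{enumerate}
\item A variation $\dot f$ lies in $\ker d\beta$ if and only if $\lambda(\dot f)=0$.
\item The map $u\mapsto(\Lambda(t^iu))_{0\leq i\leq g}$ sends the polynomials of degree at most $2g+1$ onto $\CC^{g+1}$.
\item We have $\Lambda(f')\neq 0$, and $\Lambda(t^if')=0$ for $1\leq i\leq g$. If $D=D_1$, then $\Lambda(t^{g+1}f')\neq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiate $\eta$ along a real path, holding $t$ fixed. We obtain
$$\dot\eta=\frac{\dot\psi\,dt}{tw}-\frac{\psi\dot f\,dt}{2tw^3}.$$
Since the residues of $\eta$ are constant, $\dot\eta$ is regular over $0$ and $\infty$. At the ramification points it has at most double poles and no residues. Its periods are the derivatives of those of $\eta$, so its class in $H^1(C,\CC)$ is purely imaginary. Such a class vanishes if and only if it pairs to zero with the holomorphic forms $\alpha_i=t^i\,dt/w$, $0\leq i\leq g-1$. Up to a nonzero constant, the pairing is the sum of the residues of $\dot\eta\int\alpha_i$. At a root $\rho$ of $f$, in the local coordinate $w$, we have
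$$\int\alpha_i=\frac{2\rho^i}{f'(\rho)}w+O(w^3),\qquad \dot\eta=\left(-\frac{\psi(\rho)\dot f(\rho)}{\rho f'(\rho)w^2}+O(1)\right)dw.$$
The sum of the residues is $-2\Lambda(t^i\dot f)$. This proves (1).

The polynomials $u$ in (2) take arbitrary values at the roots of $f$. A functional vanishing on the image therefore gives a polynomial $v$ of degree at most $g$ such that $v\psi$ vanishes at all $2g+2$ roots. Since $\deg(v\psi)\leq 2g+1$, we get $v=0$.

Finally, $\Lambda(t^if')$ is the sum of the residues of $t^{i-1}\psi\,dt/f$ at the roots of $f$. For $1\leq i\leq g$, this differential has no other poles. For $i=0$, its only other pole is a simple pole at $0$. For $i=g+1$ and $D=D_1$, its only other pole is a simple pole at $\infty$. The residue theorem gives (3).
\end{proof}

\begin{notation}
Fix $m\geq 2$ and $j\geq m+2$, and put $g=j-1$. Let $V$ be the space of forms of degree $2j$ on $\PP^m$, and let $U\subset V$ be the open set defining smooth hypersurfaces. For $G\in U$, let $\pi:X\to\PP^m$ be the double cover $w^2=G(x)$.

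For any $G\in V$, let $I_G$ be the smooth variety of pairs of points $(v,w),(v',w')$ of the affine cone $w^2=G(x)$ such that $ww'\neq 0$ and $f(t)=G(v+tv')$ is squarefree. If $G\in U$, then $I_G$ is irreducible, the curve $w^2=f(t)$ is the preimage of a line, and the two points give a submersion $(p,q):I_G\to X\times X$.
\end{notation}

\begin{proposition}\label{prop-torsion}
Let $G$ be general.
\begin{enumerate}
\item If $j\leq 2m$, then the locus in $I_G$ where $D_0$ is torsion is dense. Moreover, its components whose image under $p$ has dimension at least $2m-j$ have dense union.
\item If $j\leq 2m+1$, then the locus in $I_G$ where $D_1$ is torsion is dense.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a point of $I_G$ {\em good} if $\lambda$ is surjective on its tangent space and, in case (1), has rank at least $m-1$ on $\ker dp$. By Lemma \ref{lem-derivative} (1), these are lower bounds on the ranks of $d\beta$ and of its restriction to $\ker dp$. At a good point $\beta$ is a submersion. In case (1), $dp$ has rank at least $m-(g-m+1)=2m-j$ on $\ker d\beta$.

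We first find one good point. Fix $f$, choose polynomials $P_2,\dots,P_m$ of degree at most $2j-1$, and set
$$G=x_0^{2j}f(x_1/x_0)+\sum_{i=2}^m x_ix_0^{2j-1}P_i(x_1/x_0).$$
Let $v$ and $v'$ be the first two basis vectors. Varying $v$ gives the variations $f'$ and $P_i$ of $f$. Varying $v'$ gives $2jtf-t^2f'$ and $tP_i$.

Let $\mathbf e_0,\dots,\mathbf e_{g-1}$ be the standard basis of $\CC^g$, and put $\mathbf e_l=0$ for $l\geq g$. By Lemma \ref{lem-derivative} (2), we can choose $P_i$ with
$$\lambda(P_i)=\mathbf e_{2i-2},\qquad\lambda(tP_i)=\mathbf e_{2i-3}.$$
By Lemma \ref{lem-derivative} (3), $\lambda(f')$ is a nonzero multiple of $\mathbf e_0$. Hence the image of $\lambda$ contains $\mathbf e_0,\dots,\mathbf e_{2m-2}$, which span $\CC^g$ if $j\leq 2m$. In case (2), $\lambda(2jtf-t^2f')$ is a nonzero multiple of $\mathbf e_{g-1}$, so we also get surjectivity when $j=2m+1$. Since $g\geq m-1$, a different choice of the $P_i$ makes the vectors $\lambda(tP_i)$ independent. Both properties are Zariski open in the $P_i$, so a general choice gives a good point.

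Goodness is an open condition, so we may perturb $G$ to lie in $U$. By Fact \ref{fact-Betti} (1), there is then a good point at which $ND\sim 0$ for some $N>0$. Let $\mathcal T$ be the subscheme defined by $ND\sim 0$ in the total space of the varieties $I_G$, $G\in U$. By Fact \ref{fact-Betti} (2), the good points form a Zariski open subset of $\mathcal T$, which is smooth over $U$. Hence $I_G$ has a good point for general $G$.

Since $I_G$ is connected and $\beta$ is real analytic, the good points then form a dense open subset of $I_G$. By Fact \ref{fact-Betti}, the torsion points are dense in it, and at each of them the torsion locus is smooth with tangent space $\ker d\beta$. The proposition follows.
\end{proof}

\section{Bounding orbits on double covers}\label{sec-Bounds}

In this section, we prove the upper bounds in Theorem \ref{thm-double} by the method of \cite{Clemens, Ein, Voisin96}. Let $\cX\to U$ be the universal double cover and let $N=\dim U$. For a fiber $X$, we have $K_{\cX}|_X=K_X=\OO_X(\delta)$, where now $\delta=j-m-1$.

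The variety $\cX$ lies in $U\times\mathbb L$, where $\mathbb L$ is the total space of $\OO_{\PP^m}(j)$. The group $\GL=\GL_{m+1}$ acts on $U$, $\mathbb L$ and $\cX$. It has finite stabilizers on $U$ and is transitive on the complement of the zero section of $\mathbb L$. The tangent vectors to $\cX$ that project to zero in $\mathbb L$ form the bundle
$$M=\ker\bigl(V\otimes\OO_X\to\OO_X(2j)\bigr)\subset T_{\cX}|_X.$$
For a form $Q$ of degree $2j-1$ and linear forms $\ell,\ell'$, we have the section
$$\xi(Q,\ell,\ell')=Q\ell\otimes\ell'-Q\ell'\otimes\ell\in H^0(X,M(1)).$$
If $\ell(p)=0$ and $\ell'(p)\neq 0$, then its value at $p$ is a nonzero multiple of $Q\ell$. Hence these sections generate $M(1)$.

\begin{lemma}\label{lem-forms}
Let $p\in X\setminus R$, and let $W\subset T_p\cX$ be a subspace of codimension $c$ containing the tangent space to the $\GL$-orbit of $p$.
\begin{enumerate}
\item The map $M_p\to T_p\cX/W$ is surjective.
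\item Let $\xi_1,\dots,\xi_c\in H^0(M(1))$ give a basis of $T_p\cX/W$, and let $\mu\in H^0(\OO_X(\delta-c))$ be nonzero at $p$. Then $\omega=\mu\,\xi_1\wedge\dots\wedge\xi_c$ is a section of
$$\textstyle\bigwedge^cT_{\cX}|_X\otimes K_X\cong\Omega_{\cX}^{N+m-c}|_X$$
whose restriction to $W$ is nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
By transitivity, $W$ surjects onto $T_p\mathbb L$, so $W+M_p=T_p\cX$. The form $\omega$ is the contraction of a volume form with a basis of a complement of $W$.
\end{proof}

\begin{proposition}\label{prop-bounds}
Let $G$ be very general.
\begin{enumerate}
\item A constant cycle subvariety of dimension $r>0$ not contained in $R$ has $r\leq 2m-j$.
\item If $j\geq 2m+2$, then the orbit of every $p\notin R$ is $\{p\}$.
\item If $j=2m+1$, then the orbit of every $p\notin R$ lies over a line of $\PP^m$.
\item If $j=2m+1$, then $X$ is algebraically hyperbolic.
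\end{enumerate}
\end{proposition}

\begin{proof}
By Fact \ref{fact-cycles} (2), the equivalent pairs $(p,q)$ and triples $(p,q,q')$ in fibers of $\cX$ are parameterized by countably many irreducible varieties, which we may take to be $\GL$-invariant. Since $G$ is very general, a counterexample to (1), (2) or (3) gives a smooth irreducible invariant variety $T$ of such pairs or triples that dominates $U$ and has $p\notin R$. We specify the further properties of $T$ in each case below. At a general point of $T$, choose a subspace $T'$ of the tangent space that contains the tangent space to the $\GL$-orbit and maps isomorphically onto $V$.

For (1), a constant cycle subvariety $Z$ gives the equivalent pairs $Z\times\{q\}$ for $q\in Z$. We may therefore take $T$ so that the fibers of $q:T\to\cX$ have dimension at least $r$. Let $T''$ be the sum of $T'$ and an $r$-dimensional subspace of $\ker dq$. Then $dp$ maps $T''$ isomorphically onto a subspace $W$ of codimension $m-r$. If $m-r\leq\delta$, then Lemma \ref{lem-forms} gives an $(N+r)$-form $\omega$ with $p^*\omega\neq 0$ on $T''$. However, $q^*\omega$ vanishes on $T''$, since $dq$ is not injective there. This contradicts Lemma \ref{lem-Mumford}. Hence $r\leq m-\delta-1=2m-j$.

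For (2), suppose that $p\sim q$ with $q\neq p$. We may assume that $\pi(q)\neq\pi(p)$. Indeed, if $p\sim\iota p$, then $2p\sim p+\iota p\sim 2q$ for every $q\in R$, so $p\sim q$. Apply Lemma \ref{lem-forms} to $W=dp(T')$, which has codimension $m$. Since $\delta>m$, we can choose $\mu$ to vanish at $q$. Then $p^*\omega\neq 0$ and $q^*\omega=0$, a contradiction.

For (3), suppose that $p\sim q\sim q'$ and that their images in $\PP^m$ are not collinear. The space $M_p$ is spanned by the products $Q\ell$, where $\ell$ vanishes at $p$ and at one of $q,q'$. After possibly exchanging $q$ and $q'$, we find such a product with $\ell(p)=\ell(q)=0$ that does not lie in $W=dp(T')$. Choose $\ell'$ vanishing at $q$ but not at $p$. Then $\xi_1=\xi(Q,\ell,\ell')$ vanishes at $q$ and is nonzero in $T_p\cX/W$. Extend it to a basis $\xi_1,\dots,\xi_m$. Since $\delta=m$, Lemma \ref{lem-forms} applies with $\mu=1$ and gives the same contradiction.

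For (4), a curve not contained in $R$ moves in an invariant family of constant geometric genus whose base dominates $U$. Let $C$ be the normalization of a general member, and choose $T'$ in the tangent space of the base as above. The normal sheaf $\mathcal N$ of $C\to X$ is the quotient of $T_{\cX}|_C$ by the tangent vectors of the family that lie over $T'$. By Lemma \ref{lem-forms} (1), the map $M|_C\to\mathcal N$ is generically surjective. Since $M(1)$ is globally generated,
$$2g(C)-2-m\deg C=\deg\mathcal N\geq-(m-1)\deg C,$$
so $2g(C)-2\geq\deg C$. The divisor $R$ is a very general hypersurface of degree $4m+2$ in $\PP^m$. It is a curve of genus $36$ if $m=2$, and it is algebraically hyperbolic by \cite{Clemens, Ein} if $m\geq 3$.
\end{proof}

\section{Applications}\label{sec-App}

We now prove the theorems stated in the introduction.

\begin{theorem}\label{thm-Fermat}
Let $k\geq 4$, let $g=\binom{k-1}{2}$, and let $d$ be a multiple of $k$ with
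$$n+2\leq d\leq \min\{n+k-2,\ 2n-g\}.$$
Let $X\subset\PP^n$ be the Fermat hypersurface of degree $d$, or a general hypersurface of degree $d$ whose equation is a polynomial in $x_0^k,\dots,x_{g-1}^k,x_g,\dots,x_n$. Then $X$ has a dense orbit. The subvarieties of codimension at most $g$ contained in this orbit have dense union. If $X$ is defined over $\Qbar$, then the algebraic points of the orbit are dense.
\end{theorem}

\begin{proof}
By Lemma \ref{lem-mirror}, the divisors $X\cap\{x_i=0\}$ for $0\leq i\leq g-1$ are constant cycle subvarieties. Any two of them meet, so they all lie in the orbit of one point $o$.

Let $B$ be as in Proposition \ref{prop-plane}. Let $J$ be the smooth variety of tuples $(h,p,q_0,\dots,q_{g-1})$, where $h\in S_k$ is squarefree and the other entries are points of $C_h$ with $z(p)\neq 0$ and $z(q_0)=0$. It maps to $S_k\times(\PP^1)^{g-1}$ by recording $h$ and the coordinates $(s:t)$ of $q_1,\dots,q_{g-1}$. Consider the incidence correspondence
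$$I=B\times_{S_k\times(\PP^1)^{g-1}}J.$$
At a point of $I$, the curve $C_h$ is embedded in $X$ with $q_i\in\{x_i=0\}$, so $q_i\sim o$ for every $i$. Let $I_{\rm tor}\subset I$ and $J_{\rm tor}\subset J$ be the loci where the divisor
$$p+q_1+\dots+q_{g-1}-gq_0$$
is torsion on $C_h$. By Fact \ref{fact-cycles} (1), we have $p\sim o$ at every point of $I_{\rm tor}$.

For fixed $h$ and $q_0$, this divisor defines the Abel--Jacobi map from $C_h^g$ onto the Jacobian of $C_h$. That map is generically \'etale, so $J_{\rm tor}$ is dense in $J$. By Proposition \ref{prop-plane} (1), the projection $I\to J$ is a submersion. Hence $I$ is smooth and $I_{\rm tor}$ is dense in $I$.

The map $p:I\to X$ is a finite surjection followed by the submersion of Proposition \ref{prop-plane} (2). Its image is therefore a nonempty Zariski open set, and its fibers have dimension $\dim I-\dim X$. It follows that $p(I_{\rm tor})$ is dense in $X$. By Fact \ref{fact-Betti} (2), $I_{\rm tor}$ is a countable union of subvarieties of codimension at most $g$. The closures of their images have codimension at most $g$, and they lie in the orbit of $o$ by Fact \ref{fact-cycles} (2). If $X$ is defined over $\Qbar$, then so are these subvarieties, and their algebraic points are dense in them.
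\end{proof}

\begin{corollary}\label{cor-sqrt}
For every large $n$, there is a degree $d=n+\sqrt{2n}-O(n^{1/4})$ to which Theorem \ref{thm-Fermat} applies.
\end{corollary}

\begin{proof}
If $k\leq\sqrt{2n}$, then $\binom{k-1}{2}+k-2\leq n$. It therefore suffices to find $k\leq\sqrt{2n}$ dividing $d$ with $n+2\leq d\leq n+k-2$. Put
$$\Delta=n+\sqrt{2n}-4n^{1/4},\qquad u=\bigl\lceil\sqrt{\Delta/2}\,\bigr\rceil+1,\qquad v=\bigl\lceil\sqrt{u^2-\Delta/2}\,\bigr\rceil.$$
For large $n$, we have $2u=\sqrt{2n}+O(1)$ and $n^{1/4}\leq v\leq\frac74n^{1/4}$. Take $k=2(u-v)$ and $d=k(u+v)$. Then $k=\sqrt{2n}-2v+O(1)$ and $\Delta-4v\leq d\leq\Delta$, so the required inequalities hold.
\end{proof}

\begin{theorem}\label{thm-alldegrees}
Let $d=n+1+\delta$, where $\delta\geq 1$ and $n\geq 2^{2\delta+5}$. A general hypersurface of degree $d$ in $\PP^n$ whose equation is even in each of the last $\delta+2$ variables is smooth and has a dense orbit.
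\end{theorem}

\begin{proof}
We use the notation of Proposition \ref{prop-star}. The family contains a smooth member: the Fermat hypersurface if $d$ is even, and $\sum_l x_l^d+\sum_{i=1}^ax_iy_i^{d-1}=0$ if $d$ is odd. The ramification divisor of $X\to X/\Gamma$ is the sum of the $a$ divisors $y_i=0$, so the canonical class of $X/\Gamma$ pulls back to $\OO_X(\delta-a)=\OO_X(-2)$. By Fact \ref{fact-cycles} (3), $X/\Gamma$ is rationally connected. Hence the class of $\sum_{\gamma\in\Gamma}\gamma p$ does not depend on $p\in X$.

Take a star in $B$ with center $p$. For each $\chi$, the equations $y_i^2=h_{\chi i}(t)$ define a $\Gamma$-cover $C_\chi$ of $\PP^1$, which maps equivariantly to $X$ and passes through $p$. Its quotient by $\ker\chi$ is the curve
$$w^2=f_\chi(t),\qquad f_\chi=\prod_{i\in\chi}h_{\chi i}.$$
The divisor $D_0$ on this quotient pulls back to $\sum_\gamma\chi(\gamma)\gamma p$. Let $\beta_\chi$ be its Betti map, whose target is a point when $|\chi|=1$.

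Fix $y$ and vary the $h_{\chi i}$. Since they are pairwise coprime, $\dot f_\chi$ runs over all polynomials of degree at most $\deg f_\chi$ with zero constant term. These, together with $f_\chi$, span all polynomials of degree at most $\deg f_\chi$, and $\lambda(f_\chi)=0$. By Lemma \ref{lem-derivative}, $\beta_\chi$ is a submersion in these directions. For fixed $y$, the polynomials attached to different characters vary independently. Hence $(\beta_\chi)_\chi$ is a submersion on $B$ by Proposition \ref{prop-star} (1).

It follows that the stars for which all the divisors $D_0$ are torsion are dense in $B$. By Proposition \ref{prop-star} (2), their centers are dense in $X$. Such a center satisfies $\sum_\gamma\chi(\gamma)\gamma p\sim 0$ for every nontrivial $\chi$. Summing over all characters gives $2^ap\sim\sum_\gamma\gamma p$. By Fact \ref{fact-cycles} (1), these centers lie in a single orbit.
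\end{proof}

\begin{theorem}\label{thm-double}
Let $m\geq 2$ and $j\geq m+2$. Let $X$ be the double cover of $\PP^m$ branched along a very general hypersurface of degree $2j$, and let $R$ be the ramification divisor.
\begin{enumerate}
\item If $j\leq 2m$, then the orbit containing $R$ is dense. The largest dimension of a constant cycle subvariety not contained in $R$ is $2m-j$, and those of this dimension have dense union.
\item If $j=2m+1$, then $X$ is algebraically hyperbolic and no orbit is Zariski dense, but the pairs of rationally equivalent points are dense in $X\times X$.
\item If $j\geq 2m+2$, then two distinct points are rationally equivalent if and only if both lie in $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $o\in R$. The fibers of $\pi$ are rationally equivalent, so $p+\iota p\sim 2o$ for all $p\in X$. By Fact \ref{fact-cycles} (1), $R$ lies in the orbit of $o$. For the same reason, at a point of $I_G$ we have $p\sim o$ if $D_0$ is torsion, and $p\sim q$ if $D_1$ is torsion.

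Part (1) now follows from Propositions \ref{prop-torsion} (1) and \ref{prop-bounds} (1). If $j=2m+1$, then by Proposition \ref{prop-bounds} (3) every orbit equals $R$ or lies over a line. Together with Propositions \ref{prop-torsion} (2) and \ref{prop-bounds} (4), this gives (2). Part (3) follows from Proposition \ref{prop-bounds} (2).
\end{proof}

\end{document}
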